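# A short proof of the shape theorem for internal DLA on the Sierpiński gasket graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Huss, Sava-Huss and Teplyaev proved that internal diffusion-limited aggregation on the Sierpiński gasket graph fills balls of the graph metric. We give a short, self-contained proof. One martingale shows that, for suitable radii $r$, the ball of radius $r$ is filled with only $o(r)$ particles to spare. The outer bound then follows because the cluster is connected.

## 1. Introduction

Let $o=(0,0)$, $e_1=(1,0)$ and $e_2=(1/2,\sqrt3/2)$. Let $\Gamma_0$ be the triangle graph on these three points, and put
$$\Gamma_{k+1}=\Gamma_k\cup(\Gamma_k+2^ke_1)\cup(\Gamma_k+2^ke_2),\qquad \mathsf{SG}=\bigcup_{k\ge0}\big(\Gamma_k\cup(-\Gamma_k)\big).$$
Write $|x|$ for the graph distance from $o$ to $x$. Set $B(n)=\{x:|x|<n\}$ and $b_n=|B(n)|$.

Let $X^1,X^2,\dots$ be independent simple random walks on $\mathsf{SG}$ started at $o$. Internal DLA starts from $\mathcal I(0)=\{o\}$, and $\mathcal I(i)$ is obtained by adding to $\mathcal I(i-1)$ the first vertex of $X^i$ outside it. The clusters increase, and $\mathcal I(m)$ is a connected set of $m+1$ vertices.

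**Theorem** ([1, Theorem 1.1]). *For every $\varepsilon>0$, with probability one,*
$$B((1-\varepsilon)n)\subset \mathcal I(b_n)\subset B((1+\varepsilon)n)\qquad\text{for all sufficiently large } n.$$

### Previous proofs

The proof in [1] has two halves. The inner bound follows Lawler, Bramson and Griffeath [7]. It imports the solution of the divisible sandpile model on $\mathsf{SG}$ [5], together with exit-time and Green function estimates from heat kernel theory. The outer bound, which is the longer half, adapts Duminil-Copin, Lucas, Yadin and Yehudayoff [2]. It uses the elliptic Harnack inequality, chaining, a volume estimate for annuli, and the abelian property, which allows particles to be paused and restarted at a sequence of random radii.

Heizmann [4] refined the same scheme and obtained the best error bounds I know of. Up to logarithms, they are $n^{1/2}$ inside and $n^{1/2+1/(2\alpha)}$ outside, where $\alpha=\log_23$. Freiberg, Heizmann, Kaiser and Sava-Huss [3] treat multiple sources, again with separate inner and outer estimates.

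### What is new

We prove the theorem in full with **no probabilistic argument for the outer bound**.

The proof uses only radii $r=j2^k$ with $j$ bounded. Such a ball has boundedly many exits. Every other vertex of the ball, however close to the boundary, is visited before the exits with probability bounded below (Lemma 3). As a result, all these vertices are occupied once the number of particles exceeds the volume by a little more than its square root (Proposition 4).

That square root has order $(\sqrt3)^k$, which is much smaller than $2^k$. So the surplus particles could not get far even if they formed a single path. Monotonicity handles all other radii. By comparison, the inner bound of [4] leaves about $n^{(1+\alpha)/2}\gg n$ particles unaccounted for, which is too many for this argument.

The proof does not use the divisible sandpile, the abelian property, a Harnack inequality, or exit-time estimates. It does not aim at the error rates of [4].

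Several ingredients are borrowed, and are proved here in the form needed. The test function and the use of a mean value inequality come from [7]. The martingale is of the type used by Jerison, Levine and Sheffield [6]. Uniformity of harmonic measure on gasket balls was observed in [5], and Lemma 2 is a direct proof of an inequality that [1] and [4] obtain, in similar forms, from the sandpile. The rules (3) and (4) below are classical [9].

### Standard tools

We use three textbook facts; see [8].

* **Optional stopping.** If $f$ is superharmonic on a finite set $A$, and $\tau$ is a stopping time no later than the exit time from $A$, then $\mathbb E_xf(X_\tau)\le f(x)$. Equality holds if $f$ is harmonic on $A$.
* **Azuma–Hoeffding.** If $M_0=0$ and $(M_i)$ is a martingale with increments in $[-1,1]$, then $\mathbb P(M_m\le-\lambda)\le e^{-\lambda^2/(2m)}$ for $\lambda\ge0$.
* **Electrical networks.** Give each edge of a 4-regular graph unit resistance. For a finite set $D$, let $4G(x,y)$ be the expected number of visits to $y$ by a walk from $x$ before it leaves $D$. Then $G$ is symmetric. For $z\in D$, the ratio $G(x,z)/G(z,z)$ is the probability of visiting $z$ before leaving $D$, and $G(z,z)$ is the effective resistance from $z$ to $D^c$. In any network, effective resistance satisfies the triangle inequality and does not decrease when edges are deleted.

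## 2. Balls and their symmetry

The copies of $\pm\Gamma_k$ from which $\mathsf{SG}$ is built are called *$k$-cells*, and 0-cells are called *triangles*. A cell has three *corners*: its *apex* (the copy of $o$) and two *base corners*, which are exchanged by a reflection of the cell. For $k\ge1$, a $k$-cell consists of three $(k-1)$-cells joined at its three *midpoints*. A $k$-cell has at most $3^{k+1}$ vertices.

The $k$-cells partition the edges and meet only at corners, and each corner lies in exactly two of them. In particular, every vertex lies in two triangles and has degree 4.

A vertex $x=\pm(x_1e_1+x_2e_2)$ with $x_1,x_2\ge0$ has $|x|=x_1+x_2$. Indeed, this sum changes by at most one along an edge, and every $x\ne o$ is a base corner of a triangle, at whose apex the sum is smaller. Hence the apex of a $k$-cell lies at a distance $q$ divisible by $2^k$, and its other vertices satisfy $q<|x|\le q+2^k$.

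For an integer $r\ge0$, let $K_r=\{x:|x|\le r\}$, viewed as an induced subgraph. Let $L_r$ be its set of *exits*, the vertices of $K_r$ with a neighbour outside $K_r$. Put $D_r=K_r\setminus L_r$, so that $B(r)\subset D_r$.

If $r>0$ is divisible by $2^k$, then $K_r$ is a union of $k$-cells, and $L_r$ is the set of apexes of $k$-cells at distance $r$. Each exit is then the apex of one $k$-cell and a base corner of another, and only the latter is contained in $K_r$.

**Lemma 1.** *Let $r\ge1$ have $s$ ones in its binary expansion. Then $|L_r|=2^{s+1}$, and the automorphisms of $K_r$ fixing $o$ act transitively on $L_r$.*

*Proof.* Automorphisms preserve $L_r$, since it is the set of vertices of degree less than 4 in $K_r$. We induct on $s$. If $r=2^k$, then $K_r$ consists of two $k$-cells joined at $o$, and $L_r$ consists of their four base corners. We may swap the cells and reflect each one.

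Otherwise write $r=q+2^k$, where $q>0$ is divisible by $2^{k+1}$. Each $a\in L_q$ is the apex of a $(k+1)$-cell, and the part of that cell in $K_r$ is the $k$-cell with apex $a$. So $K_r$ is $K_q$ with disjoint $k$-cells attached by their apexes, one at each point of $L_q$, and $L_r$ consists of their base corners. Thus $|L_r|=2|L_q|$. Every automorphism of $K_q$ extends to $K_r$, and each attached cell can be reflected on its own. This gives transitivity. ∎

These automorphisms preserve the law of the walk from $o$ killed on leaving $K_r$. We therefore have the following property, which is trivial for $r=0$.

> **(U)** For the walk from $o$, the first vertex visited in $L_r$ is uniform on $L_r$. The edge by which the walk first leaves $K_r$ is uniform among the edges leaving $K_r$.

## 3. Two estimates for a hitting probability

In Sections 3 and 4, fix integers $p,k\ge1$ and a radius
$$r=j2^k,\qquad j\in\{1,\dots,2^p\}.$$
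Write $K,L,D$ for $K_r,L_r,D_r$. Lemma 1 and the inclusion $K\subset\Gamma_{k+p}\cup(-\Gamma_{k+p})$ give
$$|L|\le2^{p+1},\qquad |K|\le2\cdot3^{k+p+1}.\tag{1}$$
For $z\in D$, let
$$h(x)=\mathbb P_x(\text{the walk visits $z$ before leaving } D)=\frac{G(x,z)}{G(z,z)}.\tag{2}$$
This function takes values in $[0,1]$ and vanishes off $D$. It is harmonic on $D\setminus\{z\}$ and superharmonic on $D$.

**Lemma 2.** $\displaystyle\sum_{x\in D}h(x)\le |K|\,h(o)$.

*Proof.* For $0\le s<r$, let $\mathcal T_s$ be the set of triangles with apex at distance $s$, and run a walk from $o$. By (U), its first vertex in $L_s$ is distributed as the apex of a uniform triangle of $\mathcal T_s$. Its first vertex outside $K_s$ is distributed as a uniform base corner of such a triangle.

Since $K_s\subset D$, optional stopping shows that $h$ has mean at most $h(o)$ at both of these random vertices. Hence
$$\sum_{T\in\mathcal T_s}\ \sum_{x\in T}\big(h(x)-h(o)\big)\le0 .$$
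Sum over $s<r$. Each vertex of $D$ is counted twice and each vertex of $L$ once. As $h=0$ on $L$, we get $2\sum_{x\in D}h(x)\le(2|D|+|L|)\,h(o)\le2|K|\,h(o)$. ∎

For the second estimate we recall the basic computation on the gasket. Put $\rho=5/3$. Let $T$ be an $i$-cell with corners $a,v,w$, in any order, and let $f$ be harmonic at its other vertices. Then
$$\sum_{y\in T,\ y\sim a}\big(f(y)-f(a)\big)=\rho^{-i}\big(f(v)+f(w)-2f(a)\big).\tag{3}$$
If $i\ge1$, the value $f_{av}$ of $f$ at the midpoint between $a$ and $v$ is
$$f_{av}=\tfrac15\big(2f(a)+2f(v)+f(w)\big).\tag{4}$$

Indeed, (3) is trivial for $i=0$. Given (3) for $i-1$, harmonicity at the midpoints reads $4f_{av}=f(a)+f(v)+f_{aw}+f_{vw}$, together with its two permutations. The unique solution is (4). Then $f_{av}+f_{aw}-2f(a)=\frac35\big(f(v)+f(w)-2f(a)\big)$, which gives (3) for $i$.

By (3), an $i$-cell acts at its corners as a triangle of resistors $\rho^i$. The resistance between two of its corners is therefore $\frac23\rho^i$. Any vertex $x$ of $T$ lies in nested cells $T_0\subset T_1\subset\dots\subset T_i=T$ of levels $0,\dots,i$, and consecutive ones share a corner. So the resistance from $x$ to the apex of $T$ is at most $\frac23(1+\rho+\dots+\rho^i)\le\rho^{i+1}$. Consequently,
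$$\text{any two vertices of an $i$-cell are within resistance } 2\rho^{i+1}.\tag{5}$$

**Lemma 3.** *For every $z\in D$, we have $h(o)\ge\theta:=\frac1{10}\left(\frac3{10}\right)^{p+1}$.*

*Proof.* Let $\nu\ge1$ be the least integer such that some $\nu$-cell contains both $z$ and a point of $L$. Each of the cells $\pm\Gamma_{k+p}$ meets $L$, so $\nu\le k+p$. By (5),
$$G(z,z)\le2\rho^{\nu+1}.$$

Next we bound $g=G(o,\cdot)$ from below. This function is nonnegative and vanishes off $D$. It is harmonic on $D\setminus\{o\}$ and superharmonic on $D$.

Put $i=\min(\nu,k)$. For $a\in L$, let $T_a$ be the $i$-cell in $K$ containing $a$, and call its other corners $v,w$. Its non-corner vertices lie in $D\setminus\{o\}$, so (3) and (4) apply to $g$. The sum $\sum_{y\sim a}g(y)$ is the probability that the walk from $o$ leaves $D$ at $a$, which is $1/|L|$ by (U). Hence (3) gives $g(v)+g(w)=\rho^i/|L|$, and (4) gives
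$$g\ge\frac{\rho^i}{5|L|}\qquad\text{at the midpoints of every } T_a .$$

A walk from $z$ that leaves $D$ at $a$ must first visit a midpoint of $T_a$. If $i=1$, this is because both neighbours of $a$ in $K$ are midpoints of $T_a$. If $i>1$, minimality of $\nu$ puts $z$ outside the $(i-1)$-cell of $T_a$ containing $a$. The walk must then enter that cell through one of its two other corners, and these are midpoints of $T_a$.

Stopping the walk at its first visit to a midpoint of any $T_a$ gives $g(z)\ge\rho^i/(5|L|)$. Using (1), (2) and $\nu-i\le p$, we conclude that
$$h(o)=\frac{g(z)}{G(z,z)}\ge\frac{\rho^{\,i-\nu-1}}{10|L|}\ge\frac{(2\rho)^{-p-1}}{10}=\theta.\qquad∎$$

## 4. Filling a ball

**Proposition 4.** *For every integer $m\ge|K|$,*
$$\mathbb P\big(D\not\subset\mathcal I(m)\big)\le|D|\exp\left(-\frac{\theta^2\,(m-|K|)^2}{2m}\right).$$

*Proof.* Fix $z\in D\setminus\{o\}$ and define $h$ by (2). Let $Y_i$ be the first vertex of $X^i$ outside $(\mathcal I(i-1)\cap D)\setminus\{z\}$. This set is determined by the earlier walks, and $h$ is harmonic on it. So
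$$M_t=\sum_{i=1}^t\big(h(Y_i)-h(o)\big)$$
is a martingale with increments in $[-1,1]$.

Suppose that $z\notin\mathcal I(m)$. Then for each $i\le m$, either $Y_i\notin D$, in which case $h(Y_i)=0$, or $Y_i$ is the vertex added at step $i$. Added vertices are distinct, so Lemmas 2 and 3 give
$$M_m\le\sum_{x\in D}h(x)-m\,h(o)\le-(m-|K|)\,h(o)\le-\theta\,(m-|K|).$$
Apply the Azuma–Hoeffding inequality and sum over $z$. ∎

## 5. Proof of the theorem

Fix $p\ge2$ with $6\cdot2^{-p}\le\varepsilon$. Let $k\ge p+2$, write $\ell=2^k$, and let $r\in\{\ell,2\ell,\dots,2^p\ell\}$. Take $m=|D_r|+\ell$. By (1),
$$m-|K_r|=\ell-|L_r|\ge2^{k-1},\qquad m\le3^{k+p+2}.$$
Proposition 4 gives, with $C,c>0$ depending only on $p$,
$$\mathbb P\big(D_r\not\subset\mathcal I(|D_r|+\ell)\big)\le C\,3^k\exp\big(-c\,(4/3)^k\big).$$
This is summable in $k$. By the Borel–Cantelli lemma, almost surely $D_r\subset\mathcal I(|D_r|+\ell)$ for all large $k$ and all $2^p$ values of $r$. The rest of the proof is deterministic.

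When this inclusion holds, the cluster $\mathcal I(|D_r|+\ell)$ has exactly $\ell+1$ vertices outside $D_r$. A path from $o$ to the complement of $K_{r+\ell}$ has at least $\ell+2$ vertices outside $D_r$: its endpoint, and one in each of $L_r,\dots,L_{r+\ell}$. Since the cluster is connected and contains $o$,
$$B(r)\subset\mathcal I(|D_r|+\ell)\subset K_{r+\ell}.\tag{6}$$

Now let $n$ be large. Choose $\ell=2^k$ with $2^{p-1}\le n/\ell<2^p$, and put $j=\lfloor n/\ell\rfloor$. Then (6) holds for both $r=(j-1)\ell$ and $r'=(j+1)\ell$.

The ball $B(n)$ contains the disjoint nonempty sets $D_r,L_r,\dots,L_{r+\ell-1}$, and it is contained in $D_{r'}$. Thus
$$|D_r|+\ell\le b_n\le|D_{r'}|+\ell .$$
Since the clusters increase, (6) yields
$$B(n-2\ell)\subset B(r)\subset\mathcal I(b_n)\subset K_{r'+\ell}\subset B(n+3\ell).$$
Finally, $3\ell\le6\cdot2^{-p}n\le\varepsilon n$, which proves the theorem. ∎
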